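# Uniqueness and Global Attraction of Periodic Solutions of Singularly Perturbed Equations With a Monotone State-Dependent Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slowly oscillating solutions of $\epsilon\dot x(t)=g(x(t),x(t-r(x(t))))$ are studied for general monotone negative feedback $g$ and a general strictly monotone delay $r$. Under an explicit condition on an interval map, we prove that for all small $\epsilon$ there is exactly one slowly oscillating periodic solution, and that it attracts every slowly oscillating solution at an exponential rate. Its nontrivial Floquet multipliers tend to zero with $\epsilon$, except possibly when its limiting profile has plateaus. Apart from two borderline cases, the result covers every feedback map with negative Schwarzian derivative and an unstable fixed point. The condition is sharp up to degenerate cases: when it fails, stable periodic solutions coexist for all small $\epsilon$, and there can be arbitrarily many of them.

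## 1 Introduction

We study the scalar state-dependent delay differential equation (DDE)
$$\epsilon\dot x(t)=g\big(x(t),x(t-r(x(t)))\big)\tag{1.1}$$
for $0<\epsilon\ll1$, where $g$ and $r$ are smooth, both partial derivatives of $g$ are negative, and $r'\ne0$. Taking the delay $u=r(x)$ as the unknown turns (1.1) into
$$\epsilon\dot u(t)=G\big(u(t),u(t-u(t))\big),\tag{1.2}$$
and we work with this form throughout.

The singular limit of (1.1) was developed by Mallet-Paret and Nussbaum. They proved that slowly oscillating periodic solutions (SOPS) exist [7], that their amplitude does not vanish with $\epsilon$ [8], and that their limiting profiles satisfy max-plus equations [9, 10]. A limiting profile does not tell us how many periodic solutions lie near it, or whether they are stable. In [11] they settled these questions for the example
$$\epsilon\dot x(t)=-x(t)-Kx(t-1-x(t)),\qquad K>1.\tag{1.3}$$
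Using detailed asymptotics, they showed that its SOPS is unique and superstable, with nontrivial multipliers of size $O(\epsilon)$. To our knowledge, no corresponding theorem was known for general $g$ and $r$.

Humphries, Bernucci, Calleja, Homayounfar and Snarski [2] constructed singular solutions of a version of (1.3) with two delays, and found coexisting stable periodic orbits numerically. They contrast this with the simple behaviour of (1.3), and leave the passage from $\epsilon=0$ to $\epsilon>0$ unproved. For fixed $\epsilon$, Poincaré–Bendixson theorems are available [4, 6], and individual orbits can be validated by computer [13], but these results do not count the periodic orbits. For constant delays, see [14] on uniqueness and [5] on non-uniqueness.

Here we determine the slowly oscillating dynamics of the general one-delay equation for small $\epsilon$, and identify what decides between uniqueness and coexistence. We make three assumptions, writing $F^2=F\circ F$.

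**(H1)** $G\in C^2(\mathbb R^2)$ and $D_2G<0$. The zero set of $G$ is $\{(F(v),v)\}$ for a diffeomorphism $F$ of $\mathbb R$, and $D_1G<0$ on this set. Thus $F'<0$.

**(H2)** $F(e)=e>0$ and $F'(e)<-1$. Either $F^2$ has no fixed point in $[0,e)$, and we put $a=0$, or it has exactly one, $a$, with $a>0$ and $(F^2)'(a)<1$.

**(H3)** The function $h(x)=x+F(x)$ has a unique maximiser $S^*$ on $[a,e]$. If $S^*=a>0$, then $F'(a)\neq-1$.

Put $b=F(a)$, $B=F(0)$ and $p=h(S^*)$, and note that $F^2(x)<x$ on $(a,e)$. Solutions take values in $[0,B]$, so only the restriction of $G$ to $[0,B]^2$ matters.

**Definition 1.1** A solution is *slowly oscillating* if $u-e$ has arbitrarily large zeros, and its large zeros are simple and more than $e$ apart. The piece between consecutive zeros is a positive or negative *hump*.

**Definition 1.2** For $m\in[a,e)$ let $p(m)=\max_{[m,e]}h$, and let $S(m)<e$ be the largest maximiser. A *ladder* from $m$ is a sequence $m=x_0\le x_1\le\cdots$ that is eventually equal to $S(m)$ and satisfies $F^2(x_i)\le x_{i-1}$. Define
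$$\Delta(m)=\inf_{\text{ladders}}\ \sum_{i\ge1}\big(p(m)-h(x_i)\big),\qquad\inf\emptyset=\infty .$$

Deleting initial terms of a ladder shows that $\Delta$ is nonincreasing on $[a,S^*]$. Our uniqueness condition is
$$\Delta(m)<m\quad\text{for all }m\in(S^*,e).\tag{U}$$
It holds, with $\Delta=0$, whenever $F'\le-1$ on $[S^*,e]$.

**Definition 1.3** Let $\Delta^*(x)=\Delta(\min\{x,S^*\})$, $m^*=\inf\{m\in[a,S^*]:\Delta(m)\le m\}$ and $M^*=F(m^*)$. The *profile* $\Gamma$ is the $p$-periodic curve in the $(t,x)$-plane whose rising and falling branches are, for $m^*\le x\le M^*$,
$$t=x-\Delta^*(x),\qquad t=\max\{h(y)-\Delta^*(y):m^*\le y\le F^{-1}(x)\}.$$
Any gaps between consecutive branches are filled by horizontal segments.

The falling branch ends with a vertical *drop* from $F(S^*)$ to $m^*$ at $t=p$. There are three cases.

- *Interior case*, $S^*>a$. The branches may be curved, and there are no gaps.
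- *Sawtooth case*, $S^*=a=0$. The profile is a sawtooth, as for (1.3).
- *Plateau case*, $S^*=a>0$. A ramp of slope one and a drop are separated by plateaus of length $a$ at the heights $a$ and $b$.

Our main result, Theorem 6.2, states that **under (H1)–(H3) and (U), for all small $\epsilon$ there is exactly one SOPS, it attracts every slowly oscillating solution exponentially, and its graph tends to $\Gamma$.** It is superstable in the first two cases. Theorem 7.1 shows that uniqueness fails when (U) is strictly and nondegenerately violated.

In Section 2 we find a compact set that attracts all slowly oscillating solutions. In Section 3 we show that all of its elements are close to $\Gamma$. The max-plus description used there is due to [9], and the new point is that no periodicity is assumed. Section 4 contains the main estimate, which shows that perturbations travel along an explicit relation on $\Gamma$. This replaces asymptotic expansions in the transition layers. The plateau case needs an additional mixing argument, given in Section 5. Sections 6 and 7 treat uniqueness and coexistence.

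Throughout, $\epsilon$ is small, and $c,C$ are positive constants independent of $\epsilon$ and of the solution unless stated otherwise.

## 2 Slowly Oscillating Solutions

A Lipschitz initial function $[-B,0]\to[0,B]$ determines a unique solution, which depends continuously on the data [1]. It remains in $[0,B]$ because $G(0,0)>0$ and $G(B,v)\le0$ for $v\ge0$. On $[0,B]^2$, the function $G(u,v)$ is a bounded positive multiple of $F(v)-u$, with the multiple bounded away from zero.

Write $z=u-e$ and $\alpha(t)=t-u(t)$. For $t>B$,
$$\epsilon\ddot u=D_1G\,\dot u+D_2G\,\dot u(\alpha)(1-\dot u).$$
If $\dot u=1$ then $G=\epsilon$, so $D_1G<0$ and $\ddot u<0$. Since $u$ is bounded, $\dot u<1$ for $t\ge3B$, and $\alpha$ has an inverse $\tau$ there. Put
$$V(s)=u(\tau(s))=\tau(s)-s,\qquad\gamma(s)=V(s)-F(u(s)).$$
With $G$ and its derivatives evaluated at $(V(s),u(s))$,
$$\tau'=1+V'=\frac{\epsilon}{\epsilon-G},\qquad V''=-\lambda V'-\mu\dot u(s),\qquad(\lambda,\mu)=-\frac{\tau'^2}{\epsilon}(D_1G,D_2G).\tag{2.1}$$
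Thus $V'$ has the sign of $-\gamma$. Since $G<\epsilon$, we have
$$\gamma\ge-C\epsilon,\qquad c\mu-C\epsilon\le\lambda\le C\mu,\qquad\tau'\le\frac{C\epsilon}{\gamma}\ \text{ and }\ |\lambda|+\mu\le\frac{C\epsilon}{\gamma^2}\ \text{ if }\gamma>0.\tag{2.2}$$
For small $|\gamma|$ we also have $\mu/\lambda=|F'(u)|+O(\gamma)$.

Let $\mathcal K$ be the convex set of initial functions that exceed $e$ on $[-e,0]$. Every slowly oscillating solution has a segment in $\mathcal K$.

**Lemma 2.1** *Solutions starting in $\mathcal K$ are slowly oscillating, and humps have length at most $4B$.*

*Proof.* Suppose $z$ has one sign on $[0,4B]$. For $t\ge B$,
$$\epsilon\tfrac{d}{dt}|z|\le-c|z|-c|z(\alpha)|.$$
Hence $|z|$ decreases, $|z|\le e/2$ for $t\ge2B$, and $|z(\alpha(t))|\ge|z(t-e/2)|$ for $t\geq3B$. Integrating over $[3B,3B+e/2]$ gives $\epsilon\ge ce/2$, which is false.

Next, $u(\alpha(t))-u(t-e)=O(|z(t)|)$ for fixed $\epsilon$. So $\dot z=A_1(t)z-A_2(t)z(t-e)$ with bounded coefficients and $A_2>0$. If $z(\zeta)=0$ and $z$ has one sign on $[\zeta-e,\zeta)$, then $\zeta$ is simple and $z$ has the opposite sign on $(\zeta,\zeta+e]$. Induction completes the proof. ∎

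The next lemma is in the spirit of the phase-plane method of Kaplan and Yorke [3]. Let $\beta=e/8$ and $N=\max\{|z|,\beta|\dot z|\}$.

**Lemma 2.2** *There is $\eta_0>0$, independent of $\epsilon$, such that every slowly oscillating solution satisfies $N(t)\ge\eta_0$ for large $t$.*

*Proof.* Fix $1<q<q_1<q_2<\kappa<|F'(e)|$. Since the zeros are simple, $N>0$. It therefore suffices to show, for small $\eta_0$ and $n\le\eta_0$, that $N\ge n$ on $[t-3e,t-e/2]$ implies $N(t)\ge qn$.

Suppose instead that $N(t)<qn$, and let $s_0=\alpha(t)$. Then $|V(s_0)-e|<qn$, $|V'(s_0)|<q_1n/\beta$ and $\gamma(s_0)=O(\epsilon n)$. Hence $|z(s_0)|<n$. So $s_0$ belongs to a monotone crossing of the band $|z|<n$ at speed at least $n/\beta$. This crossing contains a zero $\zeta$ and starts at some $s_1\ge\zeta-\beta$. Assume that it descends, the other case being the same with signs reversed.

We have $V\le e$ on $[\zeta-e,\zeta]$ and $z\ge n$ on $[\zeta-e+\beta,s_1]$. On the latter interval, $V\ge e-q_2n$ implies $\gamma\ge(\kappa-q_2)n$, and so $V'\le-c\min\{1,n/\epsilon\}$. Thus $V(s_1)\le e-q_2n$.

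Let $s_2$ be the last time before $s_0$ with $V=e-q_2n$, so that $V'(s_2)\ge0$. By (2.1), on $[s_2,s_0]$,
$$0\le V'\le q_1n/\beta\quad\Longrightarrow\quad V''\ge cn/\epsilon .$$
Since $V'(s_0)<q_1n/\beta$, the derivative stays in this range throughout, and $s_0-s_2\le C\epsilon$. Then $V(s_0)\le e-q_2n+C\epsilon n<e-qn$, a contradiction. ∎

Let $\mathcal A_\epsilon$ be the set of solutions $\mathbb R\to[0,B]$ with $N\ge\eta_0$ and with zeros of $z$ more than $e$ apart. It is compact in $C^1_{\rm loc}$, since two zeros exactly $e$ apart would give $N=0$ at the second. It contains every SOPS, and every limit of translates $u(\cdot+t_j)$, $t_j\to\infty$, of a slowly oscillating solution.

At critical points $u=F(u(\alpha))$. Hence $F^2(\inf u)\le\inf u$ on $\mathcal A_\epsilon$, which gives $a\le u\le b$. If $a>0$, Gronwall's inequality makes both inequalities strict. In every case $F^{-2k}(x)\to e$ for each value $x$ of $u$.

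**Lemma 2.3** *Each hump of $u\in\mathcal A_\epsilon$ has exactly one critical point, and it is nondegenerate. Its image under $\alpha$ lies in the preceding hump, after the extremum of that hump.*

*Proof.* Call a critical point *bad* if $\frac{d^2}{dt^2}|z|\ge0$ there. Let $t$ be bad, with $u(t)=x>e$, and let $(\zeta_0,\zeta_1)$ be the preceding hump. Then $s=\alpha(t)$ has $u(s)=F^{-1}(x)<e$, so $s\in(\zeta_1-e,\zeta_1)$. By (2.1), $\dot u(s)\le0$.

Since $V'(\zeta_1-e)>0=V'(s)$, equation (2.1) also excludes $\dot u<0$ on all of $(\zeta_0,s)$. So there is a critical point $s_1\in(\zeta_0,s)$. A maximiser of $u$ on $[s_1,s]$ is then a bad point with value in $[F^{-1}(x),e)$.

The same argument applies to negative humps. Iterating it produces critical values tending to $e$, contrary to $N\ge\eta_0$. Thus there are no bad points. The last assertion follows from $V''=-\mu\dot u$ at a critical point of $V$. ∎

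## 3 Singular Limits

Take $\epsilon_j\to0$ and $u_j\in\mathcal A_{\epsilon_j}$. Number the branches so that falling branch $k$ runs from the maximum $M^j_{k-1}$ to the minimum $m^j_k$, and rising branch $k$ from $m_k^j$ to $M^j_k$, with branch $0$ at bounded distance from $t=0$. Let $D^j_k(x)$ and $U^j_k(x)$ be the times at which these branches pass the level $x$.

By Helly's theorem, along a subsequence all these quantities have limits $m_k,M_k,D_k,U_k$. Put $\phi_k=D_k\circ F^{-1}$. This function is nondecreasing, with oscillation at most $8B$.

**Lemma 3.1** *We have $M_k=F(m_k)$ and $m_k\ge F^2(m_{k-1})$. The function $\phi_k$ extends continuously to $[F^2(m_{k-1}),M_k]$, and*
$$U_k(x)=x+\phi_k(x),\tag{3.1}$$
$$\phi_{k+1}(x)=\max\{h(y)+\phi_k(y):m_k\le y\le F^{-2}(x)\},\tag{3.2}$$
$$\phi_k(M_k)-\phi_k(m_k)\le m_k,\quad\text{with equality if }m_k>F^2(m_{k-1}).\tag{3.3}$$

*Proof.* By Lemma 2.3, rising branch $k$ of $V$ starts during falling branch $k$ of $u$ and ends during rising branch $k$ of $u$. On it $-C\epsilon\le\gamma\le0$. This gives the first two assertions, and it gives (3.1) wherever $D_k$ is continuous at $F^{-1}(x)$.

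Now let $m_{k+1}<x<M_k$ and $s=D^j_{k+1}(x)-x$, so that $V$ falls through $x$ at $s$. If $m_k<y<F^{-1}(x)$, then $s'=U^j_k(y)$ has $V(s')\ge F(y)-C\epsilon>x$, and so $s'<s$. Hence
$$\tau(s)\ge\tau(s')\ge s'+F(y)-C\epsilon .$$
Conversely, let $s'\le s$ be the last time on this falling branch of $V$ with $\gamma\le\sqrt\epsilon$. By (2.2),
$$\tau(s)\le s'+F(u(s'))+C\sqrt\epsilon,\qquad F(u(s'))\ge x-\sqrt\epsilon .$$
The time $s'$ lies on rising branch $k$ of $u$. Otherwise $u$ would decrease from $s'$ until the minimum of $V$, forcing $m^j_{k+1}\ge x-\sqrt\epsilon$. In the limit,
$$\sup_{m_k<y<F^{-1}(x)}\big(U_k(y)+F(y)\big)\le D_{k+1}(x)\le\max_{m_k\le y\le F^{-1}(x)}\big(U_k(y+)+F(y)\big).$$

Thus $D_{k+1}$ is continuous at $x$ if $U_k$ is continuous at $F^{-1}(x)$, which holds if $D_k$ is continuous at $F^{-2}(x)$. All these functions are continuous near $e$, because $N\ge\eta_0$. Since $F^{-2i}(x)\to e$, they are continuous everywhere, and (3.1) and (3.2) follow.

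The inequality in (3.3) says that $D_k(m_k+)\le U_k(m_k+)$. If it is strict, then $V_j\to m_k$ on an interval. There $\gamma\to0$ in measure, since $V'\to-1$ wherever $\gamma$ stays positive and bounded away from zero. So $u_j\to F^{-1}(m_k)$ in measure on an interval. By continuity of $U_{k-1}$ and $D_k$, this requires $F^{-1}(m_k)=M_{k-1}$. ∎

**Lemma 3.2** *Suppose $m_i\le\xi<e$ for all $i$, and $F^2(\xi)<\xi$. If $X\in[e,M_k]$ and $h<p(\xi)$ on $[e,X]$, then*
$$\phi_k(X)-\phi_k(\xi)\le\Delta(\xi).$$
*In particular this holds for $X=F(\xi)$.*

*Proof.* The last statement follows from $h(F(y))=h(y)-(y-F^2(y))$.

Starting from $X_0=X$, choose successive maximisers $X_1,X_2,\dots\le X$ in (3.2). Let $(x_l)$ be a ladder from $\xi$. Its terms are admissible competitors in (3.2). As long as $X_l>F^{-2}(x_{l-1})$, we have $X_l>\xi$ and $h(X_l)\le p(\xi)$.

Suppose this lasted for all $l$. Then eventually $X_l>F^{-2}(S(\xi))>S(\xi)$, so $h(X_l)\le p(\xi)-c$. Consequently
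$$0\le\phi_k(X)-\phi_k(\xi)\le8B+\sum_{l\le i}\big(h(X_l)-h(x_l)\big)\to-\infty,$$
which is absurd. So there is a first $i$ with $X_i\le F^{-2}(x_{i-1})$. Using $x_1,\dots,x_{i-1},X_i$ as competitors for $\phi_k(\xi)$ gives
$$\phi_k(X)-\phi_k(\xi)\le\sum_{l<i}\big(h(X_l)-h(x_l)\big)\le\sum_l\big(p(\xi)-h(x_l)\big).\qquad∎$$

Until Section 6, fix $\rho\in(S^*,e]$ such that $\Delta(m)<m$ whenever $S^*<m\le\rho$ and $m<e$. Let $\mathcal A_\epsilon(\rho)$ consist of the elements of $\mathcal A_\epsilon$ whose minima are all at most $\rho$. Under (U) we may take $\rho=e$, and then $\mathcal A_\epsilon(\rho)=\mathcal A_\epsilon$.

**Proposition 3.3** *If $u_j\in\mathcal A_{\epsilon_j}(\rho)$ and $\epsilon_j\to0$, then along a subsequence the graphs converge to a translate of $\Gamma$, locally in the Hausdorff metric. Outside the plateau case, $\Delta(m^*)=m^*$ and $F^2(m^*)<m^*$.*

*Proof.* Let $\bar m$ be the upper limit, as $\epsilon\to0$, of the supremum of all local minima of elements of $\mathcal A_\epsilon(\rho)$. Every limit has $m_k\le\bar m$ for all $k$, and some limit has $m_0=\bar m$.

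If $\bar m>a$, then equality holds in (3.3) for that limit at $k=0$, and Lemma 3.2 gives $\bar m\le\Delta(\bar m)$. Hence $\bar m\le S^*$. By monotonicity of $\Delta$, we conclude that $\bar m\le m^*$.

In the plateau case $m_k=a$ for all $k$, and $\Delta(\xi)=0$ for $\xi$ slightly greater than $a$. Lemma 3.2 shows that $\phi_k$ is constant, and (3.2) gives $\phi_{k+1}=\phi_k+p$, as required.

In the other cases $h<p$ on $[e,b]$. Lemma 3.2 with $\xi=S^*$ shows that $\phi_k$ is constant on $[S^*,M_k]$. By (3.2), we can translate time so that this constant is $kp$.

For $\xi\in[m_k,S^*]$, successive maximisers $X_l$ starting from $\xi$ satisfy
$$\sum_l\big(p-h(X_l)\big)\le kp-\phi_k(\xi),$$
so $X_l\to S^*$. List the successive record values of $\xi,X_1,X_2,\dots$ up to the first that is at least $F^2(S^*)$, and continue with $S^*$. This is a ladder, so $kp-\phi_k(\xi)\ge\Delta(\xi)$.

Now (3.3) yields $\Delta(m_k)\le m_k$, whence $m_k=m^*$ for all $k$. Finiteness of $\Delta(m^*)$ excludes $m^*=a>0$, so $F^2(m^*)<m^*$. Lemma 3.2 gives the reverse inequality, so $\phi_k=kp-\Delta^*$ on $[m^*,M^*]$. The claims follow from (3.1)–(3.3). ∎

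## 4 The Variational Equation

The variational equation along $u\in\mathcal A_\epsilon(\rho)$ is
$$\epsilon\dot w=\big(D_1G-D_2G\,\dot u(\alpha)\big)w+D_2G\,w(\alpha).\tag{4.1}$$
Put $v(s)=\tau'(s)w(\tau(s))$. By (2.1), equation (4.1) becomes $v'=-\lambda v-\mu w(s)$. Therefore
$$v(s)=E(s,s_1)v(s_1)-\int_{s_1}^sK(s,r)w(r)\,dr,\tag{4.2}$$
where $E(s,r)=\exp(-\int_r^s\lambda)$ and $K(s,r)=E(s,r)\mu(r)>0$. The solution $w=\dot u$ corresponds to $v=V'$.

We measure perturbations by
$$n=\frac{w}{2-\dot u},\qquad\text{so that}\qquad n(\tau(s))=\frac{v(s)}{1+\tau'(s)}.$$
This weight makes the perturbation $w=\dot u$ bounded, with $|n|\le1$, even in the layers.

On bounded intervals, (2.2) shows that $E$ and $\int K$ are bounded. Applying (4.2) to $\dot u$ then gives
$$E(s,s_1)(1+\tau'(s_1))+\int_{s_1}^sK\,(2-\dot u)\,dr=V'(s)+2E(s,s_1)+2\int_{s_1}^sK\,dr\le C(1+\tau'(s)).\tag{4.3}$$

**Lemma 4.1** *If $w$ solves (4.1) for $t\ge0$ and $|n|\le1$ on $[-B,0]$, then $|n|\le C_T$ on $[0,T]$, with $C_T$ independent of $\epsilon$.*

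*Proof.* With $s_1=\alpha(0)$, (4.2) and (4.3) give $|n(t)|\le C\max\{1,\sup_{[-B,\alpha(t)]}|n|\}$. Since $G<\epsilon$ along $u$ and $G(0,0)>0$, we have $u(t)+u(\alpha(t))\ge c$. Thus $\alpha(\alpha(t))\le t-c$, and a bounded number of iterations suffices. ∎

Now consider a sequence as in Proposition 3.3, with solutions $w_j$ as in Lemma 4.1. We usually suppress $j$. For $P\in\Gamma$, let $\|w\|_P$ be the largest upper limit of $|n_j|$ along points of the graphs converging to $P$. An inequality *holds at $P$* if it holds along all such sequences with error $o(1)(2-\dot u)$.

Put $H(r,y)=r+F(y)$. We say that $P=(t,x)$ *depends on* the points of
$$\mathcal D(P)=\{(r,y)\in\Gamma:r\le t-x,\ H(r,y)=t\}.$$

**Lemma 4.2** *Let $(t_j,u_j(t_j))\to P$, with $P$ later than the initial time. Let $s=\alpha(t_j)$, and let $R$ be the set of $r\le s$ with $\tau(r)\ge t_j-\epsilon^{1/4}$ and $\gamma(r)\le\epsilon^{1/4}$. Then*
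$$v(s)=-\int_RKw\,dr+o(1)(1+\tau'(s)).\tag{4.4}$$
*The points $(r,u(r))$, $r\in R$, accumulate only on $\mathcal D(P)$. Those near a point of height $y$ contribute at most $|F'(y)|+o(1)$ to $\int_RK$. In particular,*
$$\|w\|_P\le C\max_{Q\in\mathcal D(P)}\|w\|_Q.\tag{4.5}$$
*If $v(s_0)=0$ for some $s_0\le s$, then $R$ may be replaced by $R\cap[s_0,s]$.*

*Proof.* Use (4.2) with $\tau(s_1)=t_j-\epsilon^{1/4}$. By the Cauchy–Schwarz inequality,
$$\int_{s_1}^s\lambda\ge\frac c\epsilon\int_{s_1}^s\tau'^2-C\ge c\,\epsilon^{-1/2}-C.$$
Also $\tau'\le C/\epsilon$, because (2.1) gives $V''<0$ whenever $V'>C/\epsilon$. So the first term of (4.2) tends to zero.

Where $\gamma>\epsilon^{1/4}$ we have $\mu\le C\sqrt\epsilon$, and $\int(2-\dot u)$ is bounded. This proves (4.4).

On $R$ we have $H(r,u(r))=\tau(r)-\gamma(r)\to t$ and $\mu=(|F'(u)|+o(1))\lambda$. Moreover $\int_R\lambda E\le1+o(1)$. These facts and (4.3) give the next assertions. For the last one, start (4.2) at $s_0$ if $s_0>s_1$. ∎

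Choose the origin of time so that drop $k$ is at $t=kp$. By Lemma 3.1, $H$ has the following values.

- At height $y$ on rising branch $k$, $H=kp+h(y)-\Delta^*(y)\le(k+1)p$. Equality holds only at $y=S^*$, and also at $y=b$ in the plateau case.
- At height $F^{-1}(x)$ on falling branch $k$, $H=\phi_k(x)+x$, which is strictly increasing in $x$.

**Lemma 4.3** *On each compact part of the interior of a drop, $\gamma\ge c$, $V'\to-1$, and $v$ varies by $O(\epsilon)$.*

*Proof.* Interior points of drop $k$ have $(k-1)p+S^*<s<kp-m^*$. The formulas above give $H<kp$ at all points of $\Gamma$ with such times. Since $\tau(s)\to kp$, we get $\gamma\ge c$. Now use (2.2) and Lemma 4.1. ∎

**Proposition 4.4** *There are $T$, $C$ and $\theta_\epsilon\le\frac12$ with the following property. If $u\in\mathcal A_\epsilon(\rho)$ and $w$ is as in Lemma 4.1, then for some $|Y|\le C$,*
$$|w-Y\dot u|\le\theta_\epsilon(2-\dot u)\quad\text{on }[T-2B,T].$$
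*In the interior and sawtooth cases, $\theta_\epsilon\to0$ as $\epsilon\to0$.*

*Proof in the interior and sawtooth cases.* It suffices to treat convergent sequences, with $T$ depending only on $\Gamma$. Let drop $0$ be the first drop at least one time unit after the initial time. Let $s_0$ be the zero of $V-e$ belonging to it.

Subtract a bounded multiple of $\dot u$ to make $v(s_0)=0$. By Lemma 4.3, $\|w\|_P=0$ in the interior of drop $0$. We show that $\|w\|_P=0$ after a bounded number of periods.

The formulas for $H$ determine $\mathcal D$ as follows.

1. A point of rising branch $k$ at height $x>m^*$ depends only on the point of falling branch $k$ at height $F^{-1}(x)$.
2. A point $(t,x)$ of falling branch $k$ with $x<M^*$ depends on the points of rising branch $k-1$ at heights $y\le F^{-1}(x)$ with $h(y)-\Delta^*(y)=t-(k-1)p$.
3. The only further dependence is that of the foot $(kp,m^*)$ on the point of falling branch $k$ at height $F^{-1}(m^*)$.

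In the sawtooth case, the foot $P_0$ of drop $0$ depends on the previous foot and on an interior point of drop $0$. The previous foot precedes $s_0$, so the last part of Lemma 4.2 gives $\|w\|_{P_0}=0$. Applying (4.5) successively gives $\|w\|_P=0$ at all later points.

In the interior case $m^*<S^*$. The interior of drop $k$ depends only on the point at height $S^*$ on rising branch $k-1$, and that point depends only on the interior of drop $k-1$. Hence $\|w\|$ vanishes in the interior of every drop $k\ge0$.

Suppose $\|w\|>0$ at height $x<M^*$ on rising branch $k$. By (4.5) and the list above, $\|w\|>0$ at some height $y<M^*$ on rising branch $k-1$, where
$$\Delta^*(y)+p-h(y)\le\Delta^*(x).$$
Since $0\le\Delta^*\le m^*$, a bounded number of repetitions brings $y$ so close to $S^*$ that $y>\max\{m^*,F^2(S^*)\}$. Such a point depends only on the interior of a drop. This is a contradiction once $k$ exceeds a fixed bound. Every other point leads to one of the kind just considered within three applications of (4.5), so the proof is complete. ∎

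## 5 Profiles With Plateaus

We now prove Proposition 4.4 in the plateau case. Put
$$\kappa_a=|F'(a)|>1,\qquad\kappa_b=|F'(b)|,\qquad\vartheta=\kappa_a\kappa_b<1.$$
Call the left and right ends of a plateau its *entry* and *exit*. The relation $\mathcal D$ is now as follows.

- Each point of a plateau depends on the corresponding point of the preceding plateau.
- The entry of a lower plateau also depends on the exit of the previous lower plateau, as does the interior of the intervening drop.
- The interior of a ramp depends on the interior of the preceding drop.

Corners thus depend on corners indefinitely, and the argument of Section 4 does not terminate.

A time is *outgoing* if it lies between an extremum and the next zero of $z$, and *incoming* otherwise. Its *depth* $d$ is $u-a$ in a negative hump and $b-u$ in a positive hump.

Choose $k_a,k_b$, $q>1$ and small $\eta,\eta_1>0$ such that

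- $\sigma:=q^2k_ak_b<1$;
- $(1+c)/(1-\eta)\le|F'|\le k_a$ on $[a,a+\eta_1]$;
- $|F'|\le k_b$ on $[b-\eta_1,b]$.

If $t$ is outgoing and its depth is below a small fixed constant, then Lemma 2.3 and Proposition 3.3 show that $s=\alpha(t)$ is outgoing in the preceding hump, with $d(s)\le\eta_1$. As $V(s)$ lies between $F(u(s))$ and the adjacent plateau height,
$$d(t)+|\gamma(s)|\le k\,d(s),\tag{5.1}$$
where $k=k_a$ if $s$ is in a negative hump and $k=k_b$ otherwise.

**Lemma 5.1**

(i) *Along incoming points converging to a plateau point other than an entry, $\dot u\to0$.*

(ii) *There is $L$ such that $\dot u\ge1-\eta$ on rising branches at depths in $[L\epsilon,\eta_1]$. Moreover $\gamma(s)\ge c\,d(s)$ there when $d(s)\ge2L\epsilon$.*

(iii) *Along outgoing points converging to a plateau point other than an exit, $\dot u\to0$.*

*Proof.* (i) Let $\nu\le1$ be the supremum of the limiting incoming speeds on all upper plateaus, with entries excluded. By (4.4) for $w=\dot u$, the corresponding speeds on lower plateaus are at most $\nu'=\kappa_b\nu/(1-\kappa_b\nu)$. A second application gives
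$$\nu\le\frac{\kappa_a\nu'}{1+\kappa_a\nu'}=\frac{\vartheta\nu}{1+(\vartheta-\kappa_b)\nu}\le\vartheta\nu .$$
So $\nu=\nu'=0$.

(ii) Let $W=(1-\eta)/\eta$ and let $\Sigma$ be a large constant. Suppose that a falling branch has speed at least $\Sigma$ from a small depth $\ell'$ until it reaches $e$. We claim that the next rising branch has $\dot u\ge1-\eta$ at depths in $[k_b\ell'+C\epsilon,\eta_1]$.

When the falling branch has depth $\ell'$, we have $\gamma\le C\epsilon$. Indeed, either $V'\ge0$, or (i) applies near the exit of the lower plateau. While $V'\le W$,
$$\gamma'=V'+|F'|\dot u\le-c|\dot u|.$$
Since $\gamma\ge-C\epsilon$, the value $V'=W$ is reached before the depth grows by $C\epsilon$. Afterwards $V''>0$ whenever $V'=W$, so $V'\ge W$ persists. The claim follows from (5.1).

By Lemma 4.3, the claim gives $\dot u\ge1-\eta$ at depths in $[\ell,\eta_1]$ for every fixed $\ell>0$, once $\epsilon$ is small.

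Suppose now that this bound holds on all rising branches for some small $\ell\ge L\epsilon$. On these pieces $\gamma'\ge c$ and $\dot u<1$, so
$$\gamma\ge c(d-\ell)-C\epsilon .\tag{5.2}$$
By (5.1), (5.2) and Lemma 4.3, falling branches have speed at least $c\ell/\epsilon\ge\Sigma$ from depth $qk_a\ell$ until they reach $e$, provided $L$ is large. The claim then replaces $\ell$ by $qk_ak_b\ell+C\epsilon\le\sigma\ell$. Iterate down to $L\epsilon$, and use (5.2) once more.

(iii) If $t_j$ is such a sequence, then for each $i$ the times $\alpha^i(t_j)$ are outgoing and converge to plateau points other than exits. By (ii), those on lower plateaus have depth at most $L\epsilon$. Iterating (5.1) gives $d(\alpha(t_j))=o(\epsilon)$. Hence $\gamma(\alpha(t_j))=o(\epsilon)$ and $\dot u(t_j)\to0$. ∎

Let $O_i$ be the closed right half of plateau $i$, where even $i$ denotes an upper plateau. Put $\varsigma=-1$ near upper plateaus and $\varsigma=1$ near lower ones, and let $\psi=\varsigma\dot u$. By Lemma 5.1, $\psi\ge0$ at $O_i$.

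Suppose that $\varsigma w\le Y\psi+Z$ at $O_{2i}$, with $Z\ge0$. Apply Lemma 4.2 to $w-Y\dot u$ and use $1/\tau'=1-\dot u$. This gives
$$\varsigma w\le Y\psi+\kappa_bZ\ \text{ at }O_{2i+1},\qquad\varsigma w\le(Y+\vartheta Z)\psi+\vartheta Z\ \text{ at }O_{2i+2}.\tag{5.3}$$
Thus the constant term decays geometrically, at a total cost in $Y$ of at most $AZ$, where $A=\vartheta/(1-\vartheta)$. The next lemma provides a gain in $Y$. It is a minorisation estimate of the kind used in Doeblin's theorem for Markov chains.

For each lower plateau, let $s_*$ be the outgoing time of depth $2L\epsilon$. By Lemma 5.1(ii), $-V'(s_*)\ge c$.

**Lemma 5.2** *Suppose that $\varsigma w\ge-Z$ at $O_i$ for all $i\ge0$, and that $-v(s_*)\ge\frac12|V'(s_*)|$ for the time $s_*$ belonging to $O_1$. For each $\delta>0$ there are $i$, $c_\delta$ and $C_\delta$, independent of $Z$, such that at $O_{2i}$*
$$\varsigma w\ge c_\delta(\psi-\delta)-C_\delta Z(2-\dot u).$$

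*Proof.* Call points *good* if they satisfy $\varsigma w\ge c\psi-(CZ+o(1))(2-\dot u)$. The constants may change at each of finitely many steps. Incoming points are good. All points below converge to the relevant sets $O_i$.

(a) *If $\tau(s_*)$ is good, then so is $\tau(s)$ for $s\ge s_*$.* By (2.2) and Lemma 5.1(ii),
$$\int_{s_*}^s\lambda\le C\epsilon\int_{s_*}^s d(r)^{-2}\,dr\le C.$$
So $E(s,s_*)\ge c$. Since $|V'(s_*)|\ge c$ and $|V'(s)|\le1$, the assertion follows from (4.2) and (4.3).

(b) *Suppose the outgoing points of depth at least $\ell\epsilon$ near $O_i$ are good. Then $\tau(s)$ is good for outgoing $s$ with $d(s)\ge q\ell\epsilon$, provided $s\le s_*$ when $i$ is odd.*

We may assume that $\tau(s)$ is outgoing. Let $\varsigma'$ be the sign of $V'(s)$, and let $s_1$ be the first outgoing time of depth at least $\ell\epsilon$ in the hump of $s$. Up to an error $(CZ+o(1))(1+\tau'(s))$, equations (4.2) and (4.3) give
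$$\varsigma'v(s)\ge c\int_{s_1}^sK|\dot u|=c\big(|V'(s)|-E(s,s_1)\varsigma'V'(s_1)\big).$$
If $\varsigma'V'(s_1)\le0$, we are done. Otherwise $d(s_1)=\ell\epsilon$ by Lemma 2.3, and (2.1) gives
$$E(s,s_1)|V'(s_1)|=|V'(s)|\exp\Big(-\int_{s_1}^s\frac{\mu|\dot u|}{|V'|}\Big).$$
Here $\tau'^2/|V'|\ge c$. This is clear if $V'>0$, and if $V'<0$ it follows from $\gamma\le2k_aL\epsilon$. Thus $\mu/|V'|\ge c/\epsilon$, and the integral is at least $c(q-1)\ell$. This proves (b).

Start with (a), and then alternate (b) with (5.1), using (a) again on each upper plateau. After $l$ periods, $\tau(s)$ is good on the upper plateau whenever $d(s)\ge2L\sigma^l\epsilon$. By (5.1), the remaining outgoing points have $\psi\le CL\sigma^l$. This is less than $\delta$ for large $l$. ∎

*Proof of Proposition 4.4 in the plateau case.* Initially $|w|\le C(2+\psi)$ at $O_0$. By (5.3), there is an interval $[Y^-,Y^+]$ such that at all later $O_i$,
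$$Y^-\psi-Z_i\le\varsigma w\le Y^+\psi+Z_i,\tag{5.4}$$
with $Z_i\to0$ geometrically. We show that the interval can be shortened by a fixed factor.

Scale so that $Y^+-Y^-=1$, and wait until $Z_i$ is at most a small number $Z$. The solutions $Y^+\dot u-w$ and $w-Y^-\dot u$ sum to $\dot u$. Hence, along a subsequence, one of them satisfies the hypotheses of Lemma 5.2. Apply that lemma with $\delta=1/(4A)$, and then apply (5.3). The corresponding endpoint improves by at least
$$c_\delta-Ac_\delta\delta-C'_\delta Z\ge c_\delta/2,$$
if $Z$ is small enough. So (5.4) holds again, after a bounded number of periods, with a shorter interval.

Repeating this, for any $\eta'>0$ we obtain a bounded $Y$ such that $\hat w=w-Y\dot u$ has $\|\hat w\|_P\le\eta'$ on all sufficiently late $O_i$. By (4.5), $\|\hat w\|_P\le C\eta'$ in the interiors of the later drops and ramps.

It remains to treat the left halves of the plateaus. By Lemma 5.1(iii), $\dot u\le0$ holds at the lower ones and $\dot u\ge0$ at the upper ones. By Lemma 4.1, $|\hat w|\le X(1-\dot u)$ at one lower left half, with $X$ independent of $j$. At the next left half, Lemma 4.2 gives $|\hat v|\le X(\kappa_a+V')$, that is,
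$$|\hat w|\le X\big(\kappa_a(1-\dot u)+\dot u\big)\le\kappa_aX.$$
At the one after that, it gives $|\hat w|\le(\vartheta X+C\eta')(1-\dot u)$. After a bounded number of further periods, $\|\hat w\|_P\le C\eta'$ everywhere. Choose $\eta'$ with $C\eta'<\frac12$. ∎

## 6 Uniqueness and Global Attraction

Fix a small $\epsilon$. Constants in this section may depend on $\epsilon$ unless stated otherwise.

**Lemma 6.1** *There is $\delta_0>0$ with the following property. Let $u\in\mathcal A_\epsilon(\rho)$, let $\tilde u$ solve (1.2) for $t\ge-B$, and suppose $\delta=\sup_{[-2B,0]}|\tilde u-u|\le\delta_0$. Then for some $|t_0|\le C\delta$,*
$$|\tilde u(t)-u(t+t_0)|\le C\delta\exp(-ct),\qquad t\ge0.$$
*Moreover, each $u\in\mathcal A_\epsilon(\rho)$ converges exponentially to a SOPS in $\mathcal A_\epsilon(\rho)$.*

*Proof.* Since $1\le2-\dot u\le C$, iterating Proposition 4.4 gives a time $T_1$ such that $|w|\le\delta$ on $[-B,0]$ implies $|w-Y\dot u|\le\delta/4$ on $[T_1-2B,T_1]$, for some $|Y|\le C\delta$.

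The difference $\tilde u-u$ and its derivative are $O(\delta)$ on $[-B,T_1]$, and $\ddot u$ is bounded. By Taylor's formula and Gronwall's inequality, $\tilde u-u=w+O(\delta^2)$, where $w$ solves (4.1) with initial function $\tilde u-u$. Thus
$$|\tilde u-u(\cdot+Y)|\le\delta/2\quad\text{on }[T_1-2B,T_1]\tag{6.1}$$
for small $\delta$. Iteration proves the first assertion.

By compactness, $u$ has two $\delta_0$-close segments at widely separated times. Hence $u(t+T_2)-u(t)\to0$ exponentially for some $T_2>0$. The translates $u(\cdot+kT_2)$ therefore converge exponentially to a periodic element of $\mathcal A_\epsilon(\rho)$. ∎

**Theorem 6.2** *Assume (H1)–(H3) and (U). For every sufficiently small $\epsilon>0$, equation (1.2) has exactly one SOPS $u_\epsilon$, up to translation. It has the following properties.*

(i) *It is exponentially orbitally stable. For every slowly oscillating solution $u$, there is $t_0$ such that $u(t)-u_\epsilon(t+t_0)\to0$ exponentially.*

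(ii) *It has one maximum and one minimum per minimal period. As $\epsilon\to0$, its period tends to $p$ and, after translation, its graph tends to $\Gamma$.*

(iii) *Its nontrivial Floquet multipliers are bounded in modulus by a constant less than one that is independent of $\epsilon$. In the interior and sawtooth cases they tend to zero with $\epsilon$.*

*Proof.* Take $\rho=e$. Every slowly oscillating solution approaches $\mathcal A_\epsilon$. By Lemma 6.1, it converges exponentially, with asymptotic phase, to an exponentially stable SOPS.

By stability and continuous dependence, the limiting orbit is locally constant along each line segment in $\mathcal K$. Since $\mathcal K$ is convex, all its elements have the same limiting orbit. Every SOPS has a segment in $\mathcal K$, so uniqueness and (i) follow.

Suppose a minimal period contains $l$ descending zeros. For a solution starting in $\mathcal K$, number its descending zeros $\zeta_1<\zeta_2<\cdots$. Each depends continuously on the initial function. As $k\to\infty$, the segments ending at $\zeta_{kl}$ converge to one of the $l$ distinct segments of $u_\epsilon$ ending at a descending zero. This limit is again locally constant along line segments, and hence constant on $\mathcal K$. But the segments of $u_\epsilon$ in $\mathcal K$ realise all $l$ possibilities. So $l=1$, and (ii) follows from Lemma 2.3 and Proposition 3.3.

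Finally, let $p_\epsilon$ be the period. Iterating Proposition 4.4 bounds the spectral radius of the monodromy operator, modulo $\dot u_\epsilon$, by $\theta_\epsilon^{\,p_\epsilon/T}$. This proves (iii). ∎

**Corollary 6.3** *Assume (H1), $F(e)=e>0$ and $F'(e)<-1$. Suppose $F$ is $C^3$ with negative Schwarzian derivative on $[0,B]$. Then the conclusions of Theorem 6.2 hold, unless $F^2(0)=0$, or $F^2$ has a fixed point $a\in(0,e)$ with $F'(a)=-1$.*

*Proof.* A function with negative Schwarzian derivative has no positive local minimum of the modulus of its derivative [12]. Applied to $F^2$, this shows that every fixed point in $[0,e)$ has multiplier less than one. So there is at most one, and (H2) holds. Applied to $F$, it shows that $h$ is strictly increasing on $[a,S^*]$ and strictly decreasing on $[S^*,e]$, for some $S^*\in[a,e)$. This gives (H3) and (U). ∎

For (1.3), the map is $F(v)=1+K-Kv$. Here $a=S^*=0$ and $\Delta=0$, so Theorem 6.2 applies in the sawtooth case with $p=1+K$. It recovers the uniqueness result of [11], though not the rate $O(\epsilon)$ for the multipliers.

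## 7 Coexisting Periodic Solutions

**Theorem 7.1** *Assume (H1)–(H3), and let $\epsilon$ be sufficiently small.*

(i) *There is an exponentially stable SOPS whose graph tends to $\Gamma$, whether or not (U) holds. Its multipliers satisfy Theorem 6.2(iii).*

(ii) *Suppose that $m\in(S^*,e)$, that $\Delta(m)>m$, and that $h$ has a unique maximiser on $[m,e]$. Then there is a further exponentially stable SOPS, whose minimum tends to a point of $(m,S(m))$ and whose nontrivial multipliers tend to zero.*

*Proof.* (i) Choose a regular value of $h$ slightly below $p$, and let $\rho\in(S^*,e)$ be the last point where it is attained. Then $\rho$ is close to $S^*$, $h'(\rho)<0$, and $h<h(\rho)$ on $(\rho,e]$.

Choose a $C^2$ function $\tilde h\ge h$ that is decreasing on $[\rho,e]$ and equals $h$ outside a compact subinterval of $(\rho,e)$. For $0\le\omega\le1$, put
$$F_\omega=F+\omega(\tilde h-h),\qquad G_\omega(u,v)=G\big(u,F^{-1}(F_\omega(v))\big).$$
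These equations satisfy (H1)–(H3), with the same $a$, $S^*$ and $\Gamma$.

For each of them $\Delta=0$ on $(S^*,\rho]$. In the plateau case this is because $S(m)=m$ there. In the other cases it is because $S(m)\le\rho\le F^{-2}(S^*)$. For $\omega=1$, condition (U) holds.

The constants in Sections 2–5 can be chosen uniformly in $\omega$, and the arguments by sequences are unchanged if $\omega_j\to\omega$. So for small $\epsilon$ and all $\omega$, Lemma 6.1 applies to $\mathcal A_\epsilon(\rho)$, and the minima of its elements are below $\rho-c$.

Fix such an $\epsilon$, and let $\Omega$ be the set of $\omega$ for which $\mathcal A_\epsilon(\rho)$ is nonempty. It contains $1$ by Theorem 6.2, and it is closed by compactness.

It is also open. If $\omega\in\Omega$, Lemma 6.1 gives a stable SOPS. For $\omega'$ near $\omega$, estimate (6.1) holds with an additional error $O(|\omega'-\omega|)$. So a solution of the $\omega'$-equation that starts on this orbit, in $\mathcal K$, stays near it for all time. Its limit solutions lie in $\mathcal A_\epsilon(\rho)$.

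Hence $0\in\Omega$. Lemma 6.1 and Propositions 3.3 and 4.4 now give (i).

(ii) Since $\Delta(m)>0$, we have $h(m)<p(m)$. Choose a decreasing $C^2$ diffeomorphism $\hat F$ that equals $F$ on $[m,F(m)]$ and satisfies
$$x+\hat F(x)<p(m),\qquad\hat F^2(x)<x\qquad\text{for }0\le x\le m.$$
To do so, make it nearly flat to the left of $m$ and steep to the right of $F(m)$.

The equation with right-hand side $G(u,F^{-1}(\hat F(v)))$ satisfies (H1)–(H3) and is in the interior case, with maximiser $S(m)$. Its function $\Delta$ agrees with the original one on $[m,e)$, so its limiting minimum lies in $(m,S(m))$. The SOPS supplied by (i) therefore takes values in $(m,F(m))$ for small $\epsilon$. The two equations coincide there. ∎

**Corollary 7.2** *For every $l$, there is a smooth decreasing $F$, with no 2-cycle in $[0,B]$, such that*
$$\epsilon\dot u(t)=-u(t)+F\big(u(t-u(t))\big)$$
*has at least $l$ superstable SOPS for all sufficiently small $\epsilon$.*

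*Proof.* Choose $F$ on $[0,e]$ with $F'<0$, $F(e)=e$ and $F'(e)<-1$, so that $h$ has its unique maximum at $0$. Arrange also that there are points
$$0<m_1<S(m_1)<m_2<\dots<m_l<S(m_l)<e,$$
where each $S(m_i)$ is the unique maximiser of $h$ on $[m_i,e]$.

On $(e,B]$, choose $F$ below the inverse of the part already defined, and within $\delta$ of that inverse outside a small neighbourhood of $e$. Then $F^2(x)<x$ on $[0,e)$, and $x-F^2(x)\le\delta$ near each $m_i$.

Every ladder from $m_i$ consequently has at least $c/\delta$ terms near $m_i$, each costing at least $c$. Thus $\Delta(m_i)>m_i$ for small $\delta$. Theorem 7.1(ii) gives $l$ solutions with distinct limiting minima. ∎

## 8 Conclusions

For one monotone state-dependent delay and monotone negative feedback, the interval map $F$ decides whether the slowly oscillating dynamics has a single attracting orbit for small $\epsilon$. Under (H1)–(H3), condition (U) gives uniqueness and global exponential attraction, while a nondegenerate violation of (U) gives coexistence. In particular, coexisting stable orbits, observed with two delays in [2], already occur with one linear delay when the feedback is nonlinear.

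We have not treated the borderline cases excluded by (H2) and (H3), maps with several 2-cycles, or equations with several delays. The weighted estimate (4.3) and the dependence relation of Lemma 4.2 make no use of periodicity, and may be useful for those problems as well.
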